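\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem*{assumption}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hf}{\hat f}
\newcommand{\ph}{\varphi}
\newcommand{\Jr}{J_{\mathrm{rad}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
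\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\HD}{\dim_{\mathrm H}}

\title{Horospherical measures of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the locally finite invariant measures of the horospherical lamination that Lyubich and Minsky associate to a rational map $f$. Their classification was known in the convex cocompact setting, which excludes parabolic cycles and recurrent critical points in the Julia set.

We prove that for every $f$ other than a power, Chebyshev or Latt\`es map, the radial leaves carry at most one such measure up to scale. It exists exactly when some conformal measure charges the radial Julia set, and the vertical flow scales it at a rate given by the hyperbolic dimension. When no critical point of the Julia set is recurrent, every other ergodic measure is the area on a closed horosphere attached to a parabolic cycle. These are the counterparts for rational maps of the theorems of Burger and Roblin on Kleinian groups.
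\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a rational map of degree at least $2$, with Julia set $J$. Lyubich and Minsky \cite{LM} attached to $f$ a space $\M_f$ laminated by hyperbolic $3$-orbifolds, which plays in Sullivan's dictionary the role of the quotient of $\mathbb{H}^3$ by a Kleinian group. Each leaf has a preferred point at infinity. The geodesics issued from this point define the \emph{vertical flow}, and the horospheres centered at it form the \emph{horospherical lamination}. This article is concerned with the invariant measures of that lamination.

On the Kleinian side of the dictionary the picture is well understood. The horocycle flow of a compact hyperbolic surface is uniquely ergodic \cite{Fur}, and in finite volume one only has to add the closed horospheres \cite{Dan}. Burger \cite{Bur} and Roblin \cite{Rob} extended the classification to geometrically finite groups. Roblin also proved, when the Bowen--Margulis--Sullivan measure is finite, that a single invariant measure is carried by the horospheres based at radial limit points. Geometrically infinite quotients have been studied further in \cite{Sar,LL}.

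For rational maps, Kaimanovich and Lyubich \cite{KL} constructed transverse conformal measures, which give invariant measures of the horospherical lamination. Glutsyuk \cite{Glu} proved that horospheres are dense in many situations, and that those attached to parabolic cycles are closed. Glutsyuk and Lyubich \cite{GL} then obtained unique ergodicity in the convex cocompact setting, which covers hyperbolic and postcritically finite maps. By \cite{LM}, convex cocompactness means that $f$ has no parabolic cycle and no recurrent critical point in $J$. Outside this class we know of no classification result, even for $z^2+\frac14$. Our aim is to give one that assumes neither compactness nor hyperbolicity.

\subsection{Radial towers: main definition and first main result}

We use the description of the lamination by meromorphic functions, as in \cite{LM}.

\begin{definition}
A \emph{tower} is a sequence $\ph=(\ph_n)_{n\in\Z}$ of non-constant meromorphic functions on $\C$ such that $\ph_{n+1}=f\circ\ph_n$. Its \emph{backward orbit} is $(\ph_{-n}(0))_{n\ge0}$. It is \emph{regular} if, on each bounded subset of $\C$, $\ph_{-n}$ is injective for all large $n$.

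We denote by $\K$ the Polish space of towers, with locally uniform convergence of each coordinate, and by $\A\subset\K$ the closure of the set of regular towers.
\end{definition}

The shift $(\hf\ph)_n=\ph_{n+1}$ is a homeomorphism of $\K$. It commutes with the right action $\ph g=(\ph_n\circ g)_n$ of the group $G$ of affine maps $\zeta\mapsto a+\lambda\zeta$. We write $\ph^\lambda$ for $\ph g$ when $g(\zeta)=\lambda\zeta$, and $E^\lambda=\{\ph^\lambda:\ph\in E\}$. Let $\Isom\subset G$ be the subgroup where $|\lambda|=1$, and let $\Gamma=\Z\times\Isom$, with $\Z$ acting by $\hf$.

The space $\M_f$ is the quotient of $\A$ by $\hf$ and the rotations about $0$. Its horospheres are the images of the $\Gamma$-orbits, and the vertical flow is $\ph\mapsto\ph^\lambda$, $\lambda>0$. Multiplying a transverse invariant measure by the area of horospheres and lifting to $\A$ leads to the following notion.

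\begin{definition}
A \emph{horospherical measure} is a non-zero, locally finite, $\Gamma$-invariant Borel measure $m$ on $\K$. Ergodicity always refers to $\Gamma$. We say that $m$ \emph{has exponent $\delta\in\R$} if $m(E^\lambda)=\lambda^{\delta-2}m(E)$ for all Borel sets $E$ and all $\lambda>0$.
\end{definition}

\begin{definition}
A tower $\ph$ is \emph{radial} if there is $r>0$ such that, for infinitely many $n\ge0$, $\ph_{-n}$ maps a neighborhood of $0$ biholomorphically onto the spherical disc $B(\ph_{-n}(0),r)$. A measure is \emph{radial} if almost every tower is.
\end{definition}

We shall see that radial towers are regular, so that radial measures live on $\A$. Recall that $f$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to a Chebyshev polynomial up to sign.

\begin{theomain}\label{theo:A}
Let $f$ be any non-exceptional rational map. Up to a constant factor, there is at most one radial horospherical measure. If it exists, it is ergodic and has an exponent.
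\end{theomain}

We denote this measure by $m_f$. Exceptional maps have to be set apart already in the topological theory, since none of their horospheres is dense \cite{KL,Glu}.

\subsection{Further main results: existence and complete classification}

A probability measure $\mu$ on $J$ is \emph{$\delta$-conformal} if $\mu(f(E))=\int_E|f'|^\delta\dd\mu$ whenever $f$ is injective on the Borel set $E$. The \emph{radial Julia set} $\Jr$ consists of the points $x\in J$ for which there is $r>0$ such that, for infinitely many $n$, $f^n$ maps a neighborhood of $x$ biholomorphically onto $B(f^n(x),r)$. Put $\delta_f=\HD\Jr$. This number is positive, it equals the hyperbolic dimension of $f$, and it is the least $\delta$ for which a $\delta$-conformal measure exists \cite{DU,Prz,McM}.

\begin{theomain}\label{theo:B}
For a non-exceptional rational map $f$, the following are equivalent:
\begin{enumerate}
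\item\label{enumi:B1} there is a radial horospherical measure,
\item\label{enumi:B2} some conformal measure gives positive mass to $\Jr$.
\end{enumerate}
When they hold, the exponent of $m_f$ is $\delta_f$.
\end{theomain}

Denker, Mauldin, Nitecki and Urba\'nski \cite{DMNU} and McMullen \cite{McM} proved that $\Jr$ carries at most one conformal measure. In Theorem \ref{theo:A} conformality is part of the conclusion, and establishing it is the main step.

We call $f$ \emph{critically non-recurrent} if no critical point in $J$ is recurrent. Parabolic cycles are allowed, so this class contains all geometrically finite maps. For such maps we determine all ergodic measures.

\begin{theomain}\label{theo:C}
Let $f$ be non-exceptional and critically non-recurrent. Then $m_f$ exists and has exponent $\HD J$. Every ergodic horospherical measure on $\A$ is either a multiple of $m_f$, or is carried by a single closed $\Gamma$-orbit whose backward orbits converge to a parabolic cycle.
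\end{theomain}

\subsection{Some examples}

We say that the horospherical lamination is \emph{uniquely ergodic} if $\A$ carries exactly one horospherical measure up to scale.

\begin{corollary}\label{coro:UE}
The horospherical lamination of a non-exceptional, critically non-recurrent map is uniquely ergodic if and only if the map has no parabolic cycle.
\end{corollary}

The ``if'' part is the convex cocompact case, for which we refer to \cite{GL} and claim no novelty. In the presence of parabolic cycles the list can be made explicit.

\begin{corollary}\label{coro:parabolic}
Assume that $f$ has a parabolic cycle and no critical point in $J$. Up to scale, the ergodic horospherical measures on $\A$ are $m_f$ and, for each cycle of repelling petals, a one-parameter family of measures on closed horospheres. For $z^2+\frac14$ there is exactly one such family.
\end{corollary}

Theorems \ref{theo:A} and \ref{theo:B} also apply when critical orbits are recurrent, or even dense in $J$.

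\begin{corollary}\label{coro:TCE}
A non-exceptional topological Collet--Eckmann map has, up to scale, exactly one radial horospherical measure. Its exponent is $\HD J$.
\end{corollary}

\subsection{Method, and what is left open}

The proof of Theorem \ref{theo:A} follows a scheme that goes back to \cite{ANSS,Sar}: one first shows that an ergodic measure is quasi-invariant under the flow, and then compares quasi-invariant measures. For the first step we borrow from Landesberg and Lindenstrauss \cite{LL} the idea of finding two nearly parallel large pieces of one horosphere and applying a ratio ergodic theorem. They produce these pieces with elements of the Kleinian group. Here there is no group, and we use non-affine maps between large discs of a leaf, built from inverse branches of $f$. The second step is a covering argument in the spirit of Sullivan's shadow lemma \cite{Sul}. It rests on the fact that, near a radial tower, the fibers of the map sending a tower to the $1$-jet of a remote coordinate shrink to points.

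When $J$ contains a recurrent critical point, we do not classify the non-radial measures.

\subsection{Organization of the article}

Section \ref{sec:prelim} gathers the tools, and each later section recalls which ones it needs. Section \ref{sec:quasi} shows that ergodic radial measures have an exponent, and Section \ref{sec:unique} completes the proof of Theorem \ref{theo:A}. Theorems \ref{theo:B} and \ref{theo:C} are proved in Sections \ref{sec:exist} and \ref{sec:ncp}, and the corollaries in Section \ref{sec:coro}.

\section{Preliminaries}\label{sec:prelim}

We use the Euclidean metric on $\C$ and the spherical metric on the sphere, also to measure derivatives. We set $D_R=\{|\zeta|<R\}$. From now on, a \emph{disc} $U$ in the sphere is an open round disc of radius less than $1$ \emph{centered on $J$}, and $tU$ is the concentric disc with $t$ times the radius. We fix a countable family $\mathcal D$ of discs, with all rational radii and with centers dense in $J$. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

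\subsection{Inverse branches}\label{sec:branches}

A \emph{branch of length $n$} on a domain is a holomorphic map $b$ with $f^n\circ b=\mathrm{id}$. We use the Shrinking Lemma \cite[Appendix 2]{LM}: if $U$ is a disc and $t<1$, then $\diam b(tU)\to0$ uniformly as the length of the branch $b$ on $U$ goes to infinity. In particular the branches on $U$ are equicontinuous on $tU$, and Koebe's distortion estimates hold uniformly for them in the spherical metric.

A point of $J$ is \emph{free} if it is not a critical value of any iterate of $f$. An \emph{unramified preimage} of $z$ is a point $y$ such that $f^j(y)=z$ and $(f^j)'(y)\neq0$ for some $j\ge0$. We call $z\in J$ \emph{accessible} if it has a free unramified preimage. Its unramified preimages are then dense in $J$.

\begin{lemma}\label{lemm:access}
An inaccessible point of $J$ has finitely many unramified preimages.
\end{lemma}

\begin{proof}
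They all lie on critical orbits that pass through the given point $z$. If $z$ is periodic, these orbits are finite. Otherwise each of them visits $z$ once, and has finitely many points before that visit.
\end{proof}

For a disc $U$, let
\[X_U=\{x\in\tfrac14U : x\in b(\tfrac14U)\text{ for infinitely many branches $b$ on }U\}\subset\Jr.\]

\begin{lemma}\label{lemm:XU}
For each $x\in\Jr$ there is $z\in J$ such that, for every small enough disc $U$ with $z\in\frac14U$, some iterate of $x$ lies in $X_U$. If $x$ is not preperiodic, then $z$ is accessible.
\end{lemma}

\begin{proof}
Take times $n_k$ as in the definition of $\Jr$, such that $x_k=f^{n_k}(x)$ converges to a point $z$. For $l>k$ large there is a branch $g_{k,l}$ on $B(z,r/2)$ sending $x_l$ to $x_k$, which gives the first claim. Moreover $g_{k,l}(z)\to x_k$ as $l\to\infty$. If $z$ is inaccessible, Lemma \ref{lemm:access} shows that the $x_k$ range over a finite set.
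\end{proof}

\subsection{Towers}\label{sec:towers}

No coordinate of a tower is injective on $\C$, because $\ph_n=f\circ\ph_{n-1}$ and $\ph_{n-1}$ omits at most two values. The group $G$ acts freely on regular towers.

\begin{lemma}\label{lemm:shrink}
For every tower $\ph$ and every $R$, $\diam\ph_{-n}(D_R)\to0$ as $n\to\infty$. The backward orbit of $\ph$ accumulates only on $J$.
\end{lemma}

\begin{proof}
Let $C_1,C_2$ be distinct cycles of period at least $3$. The functions $\ph_{-n}$, $n\ge0$, omit $C_i$ outside the discrete set $\ph_0^{-1}(C_i)$. These two sets are disjoint, so the family is normal on $\C$.

Suppose that it has a non-constant limit. Then for some $R$, infinitely many of the sets $\ph_{-n}(D_R)$ contain a fixed disc. That disc contains as many disjoint discs as we wish, and each of them covers $J$ under all large iterates of $f$. So $\ph_0=f^n\circ\ph_{-n}$ takes each value of $J$ infinitely often in $D_R$, which is absurd. The second claim follows, since $\ph_0(u)\in J$ for some $u$.
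\end{proof}

As a consequence, $\hf$ has a Borel fundamental domain that is invariant under rotations. Indeed, let $R$ be the least integer such that $\ph_0(D_R)$ meets $J$. The set of $n$ with $\ph_n(D_R)\supset J$ is a half-line, and we can require it to start at $0$.

Let $q$ be a repelling periodic point of period $p$ and multiplier $\rho$. Its \emph{Poincar\'e tower} $\Pi$ is defined, up to rescaling, by $\Pi_0(0)=q$, $\Pi_0'(0)\neq0$ and $\Pi_{n+p}(\zeta)=\Pi_n(\rho\zeta)$. If a tower $\psi$ satisfies $\psi_0=\Pi_0\circ h$ on some domain, then on that domain
\begin{equation}\label{eq:poincare}
\psi_{n+pi}=\Pi_n\circ(\rho^ih)\qquad\text{for all }i\ge0,\ n\ge-pi.
\end{equation}

\subsection{Radial towers}\label{sec:radial}

For a disc $U$, let $\Pl(U)$ be the set of towers such that $\ph_0$ maps a domain containing $0$ biholomorphically onto $U$. This domain, the \emph{plaque}, is a component of $\ph_0^{-1}(U)$. The inverse map $\kappa:U\to\C$ is the \emph{chart}.

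Let $Y_U$ be the set of towers for which there are $n_k\to\infty$ and $z\in\frac14U$ with
\[\hf^{-n_k}\ph\in\Pl(U),\qquad \ph_{-n_k}(0)\to z.\]
We call $z$ a \emph{return point} of $\ph$; it lies in $J$. Then $\ph\in Y_{U'}$ for every small enough disc $U'$ with $z\in\frac14U'$. The set of radial towers is $\bigcup_{U\in\mathcal D}Y_U$.

Let $\kappa_k$ be the chart of $\hf^{-n_k}\ph$. By Lemma \ref{lemm:shrink}, each $D_R$ lies in $\kappa_k(U)$ for large $k$, and $|\kappa_k'(z)|\to\infty$. Hence radial towers are regular, and $Y_U$ is invariant under $\hf$ and $G$.

A backward orbit $(x_n)_{n\ge0}$ of $f$ is \emph{radial} if, for some $r>0$ and infinitely many $n$, the whole pull-back of $B(x_n,r)$ along $(x_{n+j})_{j\ge0}$ is univalent. The next lemma is a form of the parabolicity criteria of \cite[Section 4]{LM}.

\begin{lemma}\label{lemm:factor}
Let $(x_n)$ be a radial backward orbit that accumulates only on $J$. It is the backward orbit of a radial tower $\theta$. Every tower with this backward orbit has the form $\theta\circ E=(\theta_n\circ E)_n$ with $E$ entire and $E(0)=0$, and $E$ is linear if that tower is regular.
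\end{lemma}

\begin{proof}
Choose a disc $U$ and times $n_k$ such that $x_{n_k}\in\frac14U$ and $U$ pulls back univalently from time $n_k$ on. Let $g_k$ be the branch on $U$ of length $n_{k+1}-n_k$ that sends $x_{n_k}$ to $x_{n_{k+1}}$. Passing to a subsequence, we have $g_k(\frac12U)\subset\frac13U$.

Embed a $k$-th copy of $\frac12U$ into a $(k+1)$-th copy by $g_k$. The increasing union is a simply connected Riemann surface that contains infinitely many nested annuli of a fixed modulus. It can thus be identified with $\C$, the point represented by the $x_{n_k}$ being $0$. Define $\theta_{-n}=f^{n_k-n}$ on the $k$-th copy, for $n_k\ge n$. This is a radial tower.

Let $\ph$ have the same backward orbit. Given $R$, for large $k$ the function $\ph_{-n_k}$ maps $D_R$ into $\frac12U$, and $g_k\circ\ph_{-n_k}=\ph_{-n_{k+1}}$ on $D_R$ because this holds near $0$. These maps to the successive copies define $E$. If $\ph$ is regular, then $E$ is injective.
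\end{proof}

\subsection{Closed horospheres}\label{sec:closed}

Let $Z(\ph)$ be the set of common critical points of all coordinates of $\ph$. If $\theta$ is regular and $P$ is a polynomial, $Z(\theta\circ P)$ is the critical set of $P$.

\begin{lemma}\label{lemm:closed}
Let $m$ be an ergodic horospherical measure. Assume either that $Z(\ph)$ is finite and non-empty almost everywhere, or that $m$ is carried by countably many $G$-orbits of regular towers. Then $m$ is carried by a single $\Gamma$-orbit, and this orbit is closed.
\end{lemma}

\begin{proof}
In the first case, translate $\ph$ so that the barycenter of $Z(\ph)$ is $0$, shift it into the fundamental domain of $\hf$, and take its class modulo rotations. This is a Borel invariant that separates $\Gamma$-orbits, and it is almost everywhere constant.

In the second case, $m$ is carried by one orbit of $\Z\times G$. The stabilizer meets $G$ trivially, so it is cyclic. The $\Gamma$-orbits inside this orbit are then parametrized by the quotient of $(0,\infty)$ by a cyclic subgroup, and we conclude in the same way.

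Stabilizers are discrete and $\Gamma$ is unimodular, so $m$ is locally the Haar measure on its orbit. Suppose that points $\ph^{(k)}$ of the orbit converge to $\psi$ outside it. Let $W$ be a small compact symmetric neighborhood of the identity in $\Isom$. Since $\psi_0$ is injective on some open set, $g\mapsto\ph^{(k)}g$ is injective on $W$ for large $k$. The sets $\ph^{(k)}W$ thus have the same positive measure, and they lie in a neighborhood of $\psi$ of finite measure. As $\psi$ is in none of the compact sets $\ph^{(k)}W^2$, infinitely many of the $\ph^{(k)}W$ are pairwise disjoint. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemm:notclosed}
If $\theta$ is radial and $P$ is a non-constant polynomial, the $\Gamma$-orbit of $\ph=\theta\circ P$ is not closed.
\end{lemma}

\begin{proof}
Let $\theta\in Y_U$, with $n_k$, $z$, $\kappa_k$ as above, and let $q\in\frac12U\setminus\{z\}$ be a repelling periodic point. By Koebe's theorems, $w_k=\kappa_k(q)$ tends to infinity and $\kappa_k(U)\supset w_k+D_{c|w_k|}$ for some $c>0$. Choose $u_k\in P^{-1}(w_k)$. For a small $c'>0$ and large $k$, $P$ maps $u_k+D_{c'|u_k|}$ injectively into $w_k+D_{c|w_k|}$. Decreasing $c'$, we can write
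\[\ph_{-n_k}(u_k+\zeta)=\Pi_0(h_k(\zeta)),\]
where $\Pi$ is the Poincar\'e tower of $q$ and the $h_k$ are univalent and uniformly bounded on $D_{c'|u_k|}$, with $h_k(0)=0$. In particular $h_k'(0)\to0$.

Choose $i_k\to\infty$ with $1\le|\rho^{i_k}h_k'(0)|<|\rho|$. A subsequence of $\rho^{i_k}h_k$ converges to a non-zero linear map. By \eqref{eq:poincare}, the closure of the orbit of $\ph$ contains a rescaling of $\Pi$. If the orbit were closed, the backward orbit of $\ph$ would converge to the cycle of $q$. This cannot hold for two different cycles.
\end{proof}

\begin{corollary}\label{coro:access}
For an ergodic radial horospherical measure, almost every tower has only accessible return points.
\end{corollary}

\begin{proof}
Let $z$ be an inaccessible return point of $\ph$, and $u=\kappa_1(z)$. The points $\ph_{-n_k}(u)$ are unramified preimages of $z$ and tend to $z$, so they eventually equal $z$. The backward orbit $(\ph_{-n}(u))_n$ is therefore periodic. By Lemma \ref{lemm:factor}, the radial towers having a translate with periodic backward orbit form countably many $G$-orbits. This invariant set is null by Lemmas \ref{lemm:closed} and \ref{lemm:notclosed}.
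\end{proof}

\subsection{A ratio ergodic lemma}\label{sec:ratio}

We need a weak form of Hochman's ratio ergodic theorem \cite{Hoc}, which has a short proof. Let $B_R=\{g\in\Isom:|g(0)|<R\}$, and for $E\subset\K$ put
\[A_R(E,\ph)=\int_{B_R}\sum_{n\in\Z}\mathbf 1_E(\hf^n\ph g)\dd g,\]
where $\mathrm dg$ is the Haar measure.

\begin{lemma}\label{lemm:ratio}
Let $m$ be an ergodic horospherical measure and $\mathcal E$ a countable family of Borel sets of finite measure. For almost every $\ph$ there are numbers $N_R(\ph)>0$ and a set of radii of density one along which $A_R(E,\ph)/N_R(\ph)\to m(E)$ for all $E\in\mathcal E$.
\end{lemma}

\begin{proof}
The measure $m$ descends to a $\sigma$-finite measure on $\K/\hf$, invariant and ergodic under $\Isom$. For $F$ integrable on this quotient, write $A_RF(x)=\int_{B_R}F(xg)\dd g$. Fix a bounded, positive, rotation-invariant function $F_0$ of integral $1$, and set $N_R=A_RF_0$. The Besicovitch covering lemma and transference give the ratio maximal inequality \cite{Bec,Hoc}
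\[\int_{\{\sup_R|A_RF|/N_R>t\}}F_0\dd m\le\frac Ct\|F\|_1 .\]
Hence the functions $F$ such that, almost everywhere, $A_RF/N_R\to\int F\dd m$ in density form a closed subspace of $L^1$. It contains $F_0$.

It also contains each coboundary $F(x)=F_1(x)-F_1(x\gamma)$ with $\gamma\in\Isom$ and $|F_1|\le F_0$. Indeed $|A_RF|\le N_{R+L}-N_{R-L}$ with $L=|\gamma(0)|$. Since $\log N_R$ is non-decreasing and at most $O(\log R)$, the ratio $N_{R+L}/N_{R-L}$ tends to $1$ in density.

By ergodicity and the Hahn--Banach theorem these functions span a dense subspace. A diagonal argument provides one set of radii for all of $\mathcal E$.
\end{proof}

\section{Quasi-invariance under the vertical flow}\label{sec:quasi}

\begin{assumption}
In the rest of the article, $f$ is not exceptional.
\end{assumption}

This section uses all the preliminary subsections. The assumption enters only through the following result.

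\begin{theorem}[Ji, Xie and Zhang \cite{JXZ}]\label{theo:JXZ}
If $f$ is not exceptional, the numbers $\log|\rho|$, where $\rho$ ranges over the non-zero multipliers of its cycles, span an infinite-dimensional vector space over $\mathbb Q$.
\end{theorem}

\begin{proposition}\label{prop:exponent}
Every ergodic radial horospherical measure has an exponent.
\end{proposition}

We fix such a measure $m$ until the end of the section.

\subsection{The stabilizer of the measure}

For $\lambda>0$, the formula $m_\lambda(E)=m(E^\lambda)$ defines another ergodic horospherical measure. Let
\[H=\{\lambda>0: m_\lambda=c(\lambda)\,m\text{ for some constant }c(\lambda)\}.\]
This is a group and $c$ is a homomorphism. Moreover $H$ is closed and $c$ is continuous. Indeed, if $\lambda_i\to\lambda$, then local finiteness and dominated convergence give $\int F\dd m_{\lambda_i}\to\int F\dd m_\lambda$ for every bounded continuous $F$ supported in a small enough neighborhood of any given tower. So it suffices to prove that $H=(0,\infty)$.

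Take a countable base of open sets of finite measure, and let $\mathcal E$ be the family of their finite unions. Call \emph{generic} the towers that satisfy Lemma \ref{lemm:ratio} for $\mathcal E$. For such a tower and any open set $O$, we have $\liminf A_R(O,\ph)/N_R(\ph)\ge m(O)$ along its set of radii.

\begin{lemma}\label{lemm:generic}
If $\ph$ and $\ph^\lambda$ are both generic, then $\lambda\in H$.
\end{lemma}

\begin{proof}
A change of variable gives $A_{\lambda R}(O,\ph)=\lambda^2A_R(O^\lambda,\ph^\lambda)$. Take a sequence $R\to\infty$ with $R$ in the set of radii of $\ph^\lambda$ and $\lambda R$ in that of $\ph$. Passing to a subsequence and exchanging the two towers if necessary, we can assume that $\lambda^2N_R(\ph^\lambda)\ge N_{\lambda R}(\ph)$. Then $m(O)\ge m(O^\lambda)$ for all $O\in\mathcal E$. Thus $m_\lambda\le m$, and ergodicity makes these measures proportional.
\end{proof}

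\subsection{Echoes}

\begin{definition}
Let $I\subset(0,\infty)$ be a compact interval. A tower $\ph$ has an \emph{$I$-echo} if there are an integer $j$, radii $R_k\to\infty$, integers $n_k$ and univalent maps $h_k:D_{3R_k}\to D_{R_k}$ such that, on $D_{3R_k}$,
\[\ph_{-n_k}\text{ is injective},\qquad \ph_{j-n_k}\circ h_k=\ph_{-n_k},\qquad |h_k'|\in I.\]
\end{definition}

\begin{lemma}\label{lemm:echo}
If $I\cap H=\varnothing$, then almost no tower has an $I$-echo.
\end{lemma}

\begin{proof}
Let $K$ be a compact set of generic towers with $m(K)>0$. The compact set $K'=\bigcup_{\lambda\in I}K^{1/\lambda}$ contains no generic tower by Lemma \ref{lemm:generic}, so it is null. Choose an open set $O\supset K'$ with
\begin{equation}\label{eq:O}
m(O)<(\min I)^2\,m(K).
\end{equation}

Let $\ph$ have an $I$-echo. For $g\in B_{2R_k}$, put $\lambda=|h_k'(g(0))|$. Let $\tilde g$ be the isometry with $\tilde g(0)=h_k(g(0))$ whose derivative has the same argument as $(h_k\circ g)'(0)$. By Koebe's theorems,
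\[e:=g^{-1}\circ h_k^{-1}\circ\tilde g\quad\text{satisfies}\quad e(\zeta)=\zeta/\lambda+o(1)\]
as $k\to\infty$, uniformly in $g$ and in $\zeta$ in a bounded set. We claim that for $k$ large, for all $g\in B_{2R_k}$ and all $i\in\Z$,
\begin{equation}\label{eq:claim}
\hf^i\ph g\in K\implies\hf^{i+j}\ph\tilde g\in O.
\end{equation}

Otherwise, take counterexamples $(g,i)$ along a sequence $k\to\infty$, such that $\psi=\hf^i\ph g$ tends to some $\psi^*\in K$ and $\lambda$ tends to some $\lambda_*\in I$. Whenever $l+i\le-n_k$, the coordinate $\psi_l$ is injective on $D_{R_k}$. No coordinate of $\psi^*$ is injective on $\C$, so Hurwitz's theorem gives $i+n_k\to+\infty$. For each fixed $l$ we thus eventually have $l+i\ge-n_k$, and then
\[(\hf^{i+j}\ph\tilde g)_l=\ph_{l+i}\circ h_k^{-1}\circ\tilde g=\psi_l\circ e .\]
Hence $\hf^{i+j}\ph\tilde g\to(\psi^*)^{1/\lambda_*}\in O$, a contradiction. This proves \eqref{eq:claim}.

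The map $g\mapsto\tilde g$ is injective, has values in $B_{R_k}$, and has Jacobian $\lambda^2$. So $A_R(O,\ph)\ge(\min I)^2A_R(K,\ph)$ for all $R\in[R_k,2R_k]$. For large $k$ this interval meets any given set of density one. In view of \eqref{eq:O}, $\ph$ fails the conclusion of Lemma \ref{lemm:ratio} for the family $\{K,O\}$.
\end{proof}

\subsection{Multipliers belong to the stabilizer}

\begin{proof}[Proof of Proposition \ref{prop:exponent}]
By Corollary \ref{coro:access} and Lemma \ref{lemm:echo}, we can fix a tower $\ph\in Y_U$ with an accessible return point $z$, such that $H$ meets every interval $I$ with rational endpoints for which $\ph$ has an $I$-echo. We keep the notation $n_k$, $\kappa_k$ of Section \ref{sec:radial}. The maps $g_l=\ph_{-n_l}\circ\kappa_1$ are branches on $U$. By Lemma \ref{lemm:shrink} they converge locally uniformly to the constant $z$.

Let $b$ be a branch defined near $z$, with $b(z)\in\frac12U$. We first prove that
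\begin{equation}\label{eq:dist}
\operatorname{dist}\big(\log|(g_l\circ b)'(z)|,\ \log H\big)\to0\qquad\text{as }l\to\infty.
\end{equation}
Fix a small $\varepsilon>0$. By Koebe's theorem there is $\eta>0$ such that $b$ maps $B(z,\eta)$ into $\frac12U$, and such that each of the maps $g_l\circ b$ and $\kappa_k$ multiplies distances in $B(z,\eta)$ by the norm of its derivative at $z$, up to a factor in $[e^{-\varepsilon},e^\varepsilon]$. Take $l$ so large that $g_l(\frac12U)\subset B(z,\eta/100)$, and set
\[R_k=\tfrac14\eta\,|\kappa_k'(z)|,\qquad h_k=\kappa_k\circ g_l\circ b\circ\ph_{-n_k}.\]
We have $R_k\to\infty$, and $\kappa_k(z)=o(R_k)$ because $\ph_{-n_k}(0)\to z$. For large $k$, therefore,
\[\kappa_k(B(z,\eta))\supset D_{3R_k},\qquad\kappa_k(B(z,\eta/100))\subset D_{R_k}.\]
So $h_k$ maps $D_{3R_k}$ univalently into $D_{R_k}$, and $|h_k'|$ equals $|(g_l\circ b)'(z)|$ up to a factor $e^{\pm3\varepsilon}$. If $j$ is the length of $g_l\circ b$, then $\ph_{j-n_k}\circ h_k=\ph_{-n_k}$. This is an echo, so the distance in \eqref{eq:dist} is at most $4\varepsilon$.

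Now let $q$ be a free repelling periodic point, of period $p$ and multiplier $\rho$. Let $\ell$ be the branch of length $p$ that fixes $q$, on a linearization domain. As $z$ is accessible, some branch $a$ near $z$ sends $z$ into this domain. As $q$ is free, some branch $c$ near $q$ sends $q$ into $\frac12U$. For large $i$, the branch $b_i=c\circ\ell^i\circ a$ is defined near $z$, and
\[b_i(z)\to c(q),\qquad |b_i'(z)|/|b_{i+1}'(z)|\to|\rho| .\]
By Koebe's theorem, $|(g_l\circ b_i)'(z)|/|(g_l\circ b_{i+1})'(z)|\to|\rho|$ uniformly in $l$. Applying \eqref{eq:dist} to $b_i$ and $b_{i+1}$, we find that $|\rho|$ lies in the closed group $H$.

All but finitely many cycles are repelling and free. By Theorem \ref{theo:JXZ}, the closed subgroup $\log H$ of $\R$ is not cyclic, so it is $\R$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

This section uses the preliminary subsections \ref{sec:branches} to \ref{sec:closed}.

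\subsection{Transverse measures}

Let $m$ be a horospherical measure with exponent $\delta$. We describe it by transverse conformal measures, as in \cite{KL}. For a non-zero tangent vector $v$ at a point $x$ of the sphere, let
\[\Sigma_v=\{\ph:\ph_0(0)=x,\ \ph_0'(0)=v\}.\]
The map $(\ph,g)\mapsto\ph g$ is a local homeomorphism from $\Sigma_v\times G$ to $\K$, and countably many of the open sets $\Sigma_vG$ cover $\K$. On $G=\{\zeta\mapsto a+\lambda\zeta\}$, the measure
\[\omega_\delta=|\lambda|^{\delta-4}\dd^2a\dd^2\lambda\]
satisfies $\omega_\delta(Wg)=|g'|^{\delta-2}\omega_\delta(W)$ and $\omega_\delta(gW)=|g'|^\delta\omega_\delta(W)$.

By the first identity and the uniqueness of Haar measure, the pull-back of $m$ to $\Sigma_v\times G$ is $\nu_v\otimes\omega_\delta$ for a locally finite measure $\nu_v$ on $\Sigma_v$. The second identity gives the following rule. If $E\subset\Sigma_v$ and $T:E\to\Sigma_w$ is an injective Borel map of the form $T\ph=\hf^n\ph g_\ph$, then
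\begin{equation}\label{eq:holonomy}
\nu_w(TE)=\int_E|g_\ph'|^\delta\dd\nu_v(\ph).
\end{equation}

Write $\Pl_v(U)=\Pl(U)\cap\Sigma_v$, and let $M(U)=\nu_v(\Pl_v(U))$ for a unit vector $v$ at the center of $U$. If $w$ is based at $y\in U$, moving inside the plaque by $g_\ph(\zeta)=\kappa(y)+D\kappa(w)\zeta$ is a bijection from $\Pl_v(U)$ to $\Pl_w(U)$. By \eqref{eq:holonomy} and Koebe's theorem,
\begin{equation}\label{eq:shadow}
\nu_w(\Pl_w(U))\asymp|w|^\delta M(U)\qquad\text{when }y\in\tfrac12U.
\end{equation}

\begin{lemma}\label{lemm:M}
We have $M(U)<\infty$ for every disc $U$. If $m$ is radial and $z$ is accessible, then $M(U)>0$ for every small enough disc containing $z$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Poincar\'e tower of a repelling periodic point in $\frac12U$, and $w=\Pi_0'(0)$. Each $\psi\in\Pl_w(U)$ satisfies $\psi_0=\Pi_0\circ h$, where $h$ is univalent on a fixed $D_c$ and tangent to the identity at $0$. By \eqref{eq:poincare}, the maps $\psi\mapsto\hf^{pi}\psi^{\rho^{-i}}$ from $\Pl_w(U)$ to $\Sigma_w$ converge uniformly to the constant $\Pi$. As $\nu_w$ is finite near $\Pi$, \eqref{eq:holonomy} and \eqref{eq:shadow} give $M(U)<\infty$.

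If $m$ is radial, then $m(\Pl(U'))>0$ for some $U'\in\mathcal D$, so $M(U')>0$. Some branch near $z$, of length $j$, sends $z$ into $\frac12U'$. It sends every small enough disc $U\ni z$ into $\frac12U'$. If $w$ is the image of a unit vector $v$ at the center of $U$, then $\hf^j\Pl_w(U')\subset\Pl_v(U)$, whence $M(U)>0$.
\end{proof}

\subsection{Cylinders}

Fix a disc $U$ and a non-zero vector $v$ at a point $x$. Consider the pairs $(n,y)$ with $y\in\frac14U$, $f^n(y)=x$ and $(f^n)'(y)\neq0$. Let $w=w(n,y)$ be the vector at $y$ that $Df^n$ sends to $v$. We define a \emph{cylinder} and its enlargement by
\[C(n,y)=\hf^n\Pl_w(U)\ \subset\ C^*(n,y)=\hf^n\Pl_w(\tfrac12U)\ \subset\ \Sigma_v .\]
By \eqref{eq:holonomy} and \eqref{eq:shadow},
\begin{equation}\label{eq:cyl}
\nu_v(C(n,y))\asymp|w|^\delta M(U),\qquad\nu_v(C^*(n,y))\asymp|w|^\delta M(\tfrac12U).
\end{equation}

\begin{lemma}\label{lemm:cyl}
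\begin{enumerate}
\item\label{enumi:cyl1} Each $\ph\in Y_U\cap\Sigma_v$ lies in a sequence of cylinders that shrink to $\{\ph\}$ and for which $|w|\to0$.
\item\label{enumi:cyl2} There is $L=L(U)$ such that, if $C(n,y)$ meets $C(n',y')$ and $n'\ge n+L$, then $C(n',y')\subset C^*(n,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item \ref{enumi:cyl1}, take the cylinders $C(n_k,\ph_{-n_k}(0))$, whose vectors $w_k=\ph_{-n_k}'(0)$ tend to $0$. If $\psi$ lies in the $k$-th one, then $h=\kappa_k\circ\psi_{-n_k}$ is univalent on $D_{c/|w_k|}$ and tangent to the identity at $0$, where $c>0$ depends only on $U$. Moreover $\psi_l=\ph_l\circ h$ there for all $l\ge-n_k$. As $k\to\infty$, $h$ tends to the identity on bounded sets, uniformly in $\psi$.

For item \ref{enumi:cyl2}, a tower in the intersection provides a branch $b$ on $U$, of length $n'-n$, with $b(y)=y'$. If $L$ is large, then $b(\frac12U)\subset U$. Let $\psi\in C(n',y')$ and let $\kappa$ be the chart of $\hf^{-n'}\psi$. Then $\kappa\circ b$ is a chart of $\hf^{-n}\psi$ over $\frac12U$.
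\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
Let $m,m'$ be ergodic radial horospherical measures. By Proposition \ref{prop:exponent} they have exponents, say $\delta\ge\delta'$. Primes will denote the objects attached to $m'$.

Let $U\in\mathcal D$ satisfy $M'(U)>0$, let $v$ be a non-zero vector, and let $O\subset\Sigma_v$ be open. By Lemma \ref{lemm:cyl}, $O\cap Y_U$ is covered by the cylinders that are contained in $O$ and have $|w|\le1$. Split them according to the residue of $n$ modulo $L$. In each class, go through the cylinders by increasing $n$, and select each one that is disjoint from those already selected. Two cylinders with the same $n$ are equal or disjoint, so the enlargements of the selected cylinders cover the whole class. By \eqref{eq:cyl} and Lemma \ref{lemm:M},
\[\nu_v(O\cap Y_U)\le C\sum_{\text{selected}}|w|^\delta\le C\sum_{\text{selected}}|w|^{\delta'}\le C'L\,\nu_v'(O),\]
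with constants independent of $O$. By outer regularity, $\nu_v\ll\nu_v'$ on $Y_U$. Since $Y_U$ is $G$-invariant and $v$ is arbitrary, $m\ll m'$ on $Y_U$.

By Corollary \ref{coro:access} and Lemma \ref{lemm:M}, these sets $Y_U$ cover $m$-almost all of $\K$. Thus $m\ll m'$, and the two measures are proportional by ergodicity.

Finally, let $m$ be any radial horospherical measure. It integrates some positive lower semicontinuous function. Almost all of its ergodic components \cite{GS} then do, so they are locally finite, and they are radial. They are therefore all proportional to one measure, and so is $m$.
\end{proof}

\section{Existence}\label{sec:exist}

We now prove Theorem \ref{theo:B}, using subsections \ref{sec:branches} to \ref{sec:radial} and the notation of Section \ref{sec:unique}.

\subsection{From the lamination to the Julia set}

\begin{proposition}\label{prop:down}
If $m_f$ exists, then every $\delta_f$-conformal measure charges $\Jr$.
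\end{proposition}

\begin{proof}
Let $\delta$ be the exponent of $m_f$. For a disc $U$ of center $z$, consider the series
\[Q_U(s)=\sum_b|b'(z)|^s\]
over the branches $b$ on $U$ with $b(z)\in\frac14U$. Let $v$ be a unit vector at $z$. A branch $b$ of length $n$ in this sum defines a cylinder $C(b)=C(n,b(z))$, with $|w|=|b'(z)|$. Except for finitely many $b$ we have $b(\frac12U)\subset U$, and then $C(b)\subset\Pl_v(\frac12U)$.

\emph{We first show that $\delta\ge\delta_f$.} Assume that $M(U)>0$, and consider the branches with $e^{-t-1}<|b'(z)|\le e^{-t}$ for a large integer $t$. If two of their cylinders meet, the ratio of the two derivatives is the derivative at a point of $\frac14U$ of a branch on $U$, whose length is the difference of the two lengths. By the Shrinking Lemma this difference is bounded. So these cylinders have bounded overlap, and by \eqref{eq:cyl} their number is $O(e^{\delta t})$. Hence $Q_U(s)<\infty$ for $s>\delta$.

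Each point of $X_U$ lies in infinitely many of the sets $b(\frac14U)$, whose diameters are $\asymp|b'(z)|$. Thus $\HD X_U\le\max(\delta,0)$. Lemmas \ref{lemm:XU} and \ref{lemm:M} give $\HD\Jr\le\max(\delta,0)$, and so $\delta\ge\delta_f$.

\emph{Next, some series diverges.} Choose $U$ with $m_f(Y_U)>0$. Each $\Z\times G$-orbit in $Y_U$ meets $\Pl_v(U)$, so $\nu_v(Y_U\cap\Pl_v(U))>0$. Each tower of this set lies in infinitely many $C(b)$. By the Borel--Cantelli lemma $Q_U(\delta)=\infty$, and therefore $Q_U(\delta_f)=\infty$.

Let $\mu$ be $\delta_f$-conformal; its support is $J$. If $\mu(X_U)=0$, there are an integer $N$ and a set $E\subset\frac14U$ of positive measure that is disjoint from $b(\frac14U)$ for all branches $b$ on $U$ of length at least $N$. Suppose that $b(E)$ meets $\tilde b(E)$, the lengths being $n\le\tilde n$. Then $E$ meets $(f^n\circ\tilde b)(\frac14U)$, so $\tilde n-n<N$; and $b=\tilde b$ if $n=\tilde n$. Consequently
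\[\mu(E)\,Q_U(\delta_f)\asymp\sum_b\mu(b(E))\le N,\]
a contradiction.
\end{proof}

\subsection{From the Julia set to the lamination}

\begin{proposition}\label{prop:up}
If a $\delta$-conformal measure $\mu$ charges $\Jr$, then there is a radial horospherical measure with exponent $\delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemm:XU}, $\mu(X_{\hat U})>0$ for some disc $\hat U$. Put $U=\frac34\hat U$, of radius $r$, and $V_0=\frac14\hat U=\frac13U$. Choose $L$ such that $\diam b(U)<r/100$ for all branches on $\hat U$ of length at least $L$.

We may replace $f$ by $f^L$. Indeed, a point of $X_{\hat U}$ has infinitely many return times in one residue class modulo $L$, so one of its iterates lies in the corresponding set for $f^L$, which thus has positive measure. Moreover $f$ and $f^L$ have the same towers, and a measure invariant under $\hf^L$ becomes invariant under $\hf$ when we add up $L$ shifts of it. So we assume that $L=1$.

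\medskip\noindent\emph{Step 1: a free semigroup of branches.} We adapt the construction of nice sets of Rivera-Letelier \cite{RL}. Let $\F$ be the set of branches $b$ on $U$, of any length $n\ge1$, such that $\diam f^i(b(U))<r/100$ for $0\le i<n$. It contains the restrictions of the branches on $\hat U$ of positive length. It is stable under the truncations $b\mapsto f^i\circ b$, and it contains $b\circ\tilde b$ whenever $b,\tilde b\in\F$ and $\tilde b(U)\subset U$.

Let $V_N$ be the component containing $V_0$ of the union of $V_0$ and of the sets $b(V_0)$, for $b\in\F$ of length at most $N$. We show by induction that $V_N$ lies within distance $r/100$ of $V_0$. Let $X$ be a component of the union of these sets $b(V_0)$, and let $b$ have the least length $n$ among those that make up $X$. Then $f^n(X)\subset V_{N-1}\subset U$. Being connected, $X$ lies in $b(U)$ and has diameter less than $r/100$, as required.

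Put $V=\bigcup_NV_N$ and $\G=\{b\in\F:b(V)\cap V\neq\varnothing\}$. For $b\in\G$, the set $b(V)$ is a connected union of sets $\tilde b(V_0)$ with $\tilde b\in\F$. Hence
\[b(V)\subset V\quad\text{and}\quad b(U)\subset\tfrac12U,\]
and $\G$ is a semigroup. Let $b,\tilde b\in\G$ have lengths $n\le\tilde n$ and let $b(V)$ meet $\tilde b(V)$. Then either $b=\tilde b$, or $f^n\circ\tilde b\in\G$ and $\tilde b=b\circ(f^n\circ\tilde b)$. So $\G$ is freely generated by its indecomposable elements, which we call \emph{letters}, and distinct letters map $V$ to disjoint sets.

\medskip\noindent\emph{Step 2: measures on words.} On continuous functions on the closure of $\frac12U$, let
\[\mathcal Lh(x)=\sum_{a\text{ letter}}|a'(x)|^\delta h(a(x)).\]
The sets $b(V)$, where $b$ is a product of $i$ letters, are disjoint and cover $X_{\hat U}$. Conformality and Koebe's theorem show that $\mathcal L^i1\asymp1$ uniformly in $i$, and that these functions are equicontinuous. A limit of their Ces\`aro means is a positive continuous function $h$ with $\mathcal Lh=h$.

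For $x\in V$, define a finite measure on infinite words $\alpha=(a_1,a_2,\dots)$ by
\[\pi_x[a_1,\dots,a_i]=|b_i'(x)|^\delta h(b_i(x)),\qquad b_i=a_i\circ\dots\circ a_1 .\]
Fix $c\in\G$ with $c(U)\subset V$; any long enough element whose image contains a given point of $X_{\hat U}$ will do. Given the first letters of a word, the probability that the next ones spell $c$ is bounded below. So almost every word contains $c$ infinitely often, and we keep only such words.

A word $\alpha$ and a point $x\in V$ determine a radial backward orbit through the points $b_i(x)$. By Lemma \ref{lemm:factor}, for each non-zero vector $v$ at $x$ there is a unique radial tower $\ph(v,\alpha)\in\Sigma_v$ with this backward orbit. We call \emph{cut times} the lengths of the $b_i$. The tower has a plaque over $U$ at time $0$ and at every cut time. Let $\Omega$ be the set of all these towers.

\medskip\noindent\emph{Step 3: words on one leaf have the same tail.} Let $\ph=\ph(v,\alpha)$ and $\hf^j\ph g=\ph(v',\alpha')$. We count time for both words by the index of $\ph_{-n}$. Let $n$ be a large cut time of $\alpha$ at which an occurrence of $c$ ends. By Lemma \ref{lemm:shrink}, $g(0)$ lies in the plaque of $\ph$ when this occurrence starts. Hence $\ph_{-n}(g(0))\in c(U)\subset V$.

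The branch that follows $\alpha'$ up to time $n$ is in $\F$ and sends a point of $V$ into $V$, so it is in $\G$. The same holds for the branch that follows $\alpha$ from time $n$ to any later cut time of $\alpha'$. By freeness, $n$ is a cut time of $\alpha'$. Applying this to all such $n$, we see that the two words agree from a common cut time on. For $j=0$ and $g=\mathrm{id}$, the same argument shows that $(v,\alpha)\mapsto\ph(v,\alpha)$ is injective.

\medskip\noindent\emph{Step 4: the measure.} Define $m_0$ on $\Omega$ by
\[\mathrm dm_0=|v|^\delta\dd\pi_x(\alpha)\cdot|v|^{-4}\dd^2x\dd^2v .\]
The second factor is invariant under conformal maps. By the definition of $\pi_x$, the map $(v,a_1,a_2,\dots)\mapsto(Da_1(v),a_2,\dots)$ preserves $m_0$ on the set where $a_1$ is a given letter. On that set it is a power of $\hf$.

Fix a unit vector $v_0$ at a point $x_0\in V$, and let $\kappa$ be the chart of $\ph=\ph(v_0,\alpha)$. Then $\ph(v,\alpha)=\ph g$ with $g(\zeta)=\kappa(x)+D\kappa(v)\zeta$. If $n_i$ is the length of $b_i$, then $b_i=\ph_{-n_i}\circ\kappa$, and the distortion of $\ph_{-n_i}$ on bounded sets tends to $1$. Therefore
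\[\frac{\mathrm d\pi_x}{\mathrm d\pi_{x_0}}(\alpha)=\lim_{i\to\infty}\frac{|b_i'(x)|^\delta h(b_i(x))}{|b_i'(x_0)|^\delta h(b_i(x_0))}=|\kappa'(x)|^\delta,\]
the ratios being uniformly bounded. So in the coordinates $(\alpha,g)$, $m_0$ is a restriction of $\pi_{x_0}\otimes\omega_\delta$.

By Step 3, a map $\ph\mapsto\hf^j\ph g$ between subsets of $\Omega$ splits into countably many pieces, each of which deletes some letters, multiplies the coordinate in $G$ by $g$, and inserts some letters. Thus
\[m_0(\hf^jEg)=|g'|^{\delta-2}m_0(E)\qquad\text{whenever }E\subset\Omega\text{ and }\hf^jEg\subset\Omega.\]
The set $\Omega$ contains an open piece of each $G$-orbit that it meets, so countably many translates of $\Omega$ cover its saturation $\tilde\Omega$ under $\Z\times G$. Hence $m_0$ extends uniquely to a measure $m$ on $\tilde\Omega$ that satisfies the same relation for all Borel sets. This measure is radial and $\Gamma$-invariant, and has exponent $\delta$.

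\medskip\noindent\emph{Step 5: local finiteness.} Let $\psi\in\K$. There is a disc $U'$ on which the $0$-th coordinates of all towers $\ph$ near $\psi$ have inverses $\kappa_\ph$, depending continuously on $\ph$.

Since $\delta>0$, conformality shows that the non-free points form a $\mu$-null set. Pick a free point $y\in X_{\hat U}$, and a branch $c_2$ that sends a disc $U_y$ centered at $y$ into $U'$. Then pick $c_1\in\G$ with $c_1(U)$ so close to $y$ that its images under all branches on $U_y$ have diameter less than $r/100$. Let $n$ be the length of $c_2\circ c_1$, and let $g$ be the translation by $\kappa_\psi(c_2(c_1(x_0)))$.

For $\ph$ near $\psi$, the tower $\chi=\hf^n\ph g$ lies in $\Pl(U)$, with $\chi_0(0)\in V$ and with $|\chi_0'(0)|$ in a fixed compact interval $I\subset(0,\infty)$. All the branches on $U$ that follow its backward orbit are in $\F$. Assume that $\chi\in\tilde\Omega$. As in Step 3, its backward orbit lies in $V$ at some large time, and follows a word containing $c$ infinitely often from then on. The branch up to that time is in $\G$, so $\chi\in\Omega$. Since $m_0\{|v|\in I\}<\infty$, the measure $m$ is finite near $\psi$.
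\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
A $\delta_f$-conformal measure exists, so Proposition \ref{prop:down} shows that \ref{enumi:B1} implies \ref{enumi:B2}, with exponent $\delta_f$. Proposition \ref{prop:up} gives the converse. Applied with $\delta=\delta_f$, it also identifies the exponent of $m_f$, by Theorem \ref{theo:A}.
\end{proof}

\section{Critically non-recurrent maps}\label{sec:ncp}

In this section $f$ is critically non-recurrent. We use subsections \ref{sec:towers} to \ref{sec:closed} and two known results about such maps.
\begin{itemize}
\item (Ma\~n\'e \cite{Man}.) If $z\in J$ is not a parabolic periodic point and $\varepsilon>0$, there are a disc $U$ centered at $z$ and an integer $N$ such that, for all $n$, each component of $f^{-n}(U)$ has diameter at most $\varepsilon$ and is mapped onto $U$ with degree at most $N$. We call $U$ a \emph{Ma\~n\'e disc}.
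\item (Urba\'nski \cite{Urb94}, see also \cite{Urb03}.) The set $J\setminus\Jr$ is countable, and there is a non-atomic conformal measure of exponent $\HD J$.
\end{itemize}

\subsection{Backward orbits}

\begin{lemma}\label{lemm:dichotomy}
The backward orbit of a tower is radial or converges to a parabolic cycle.
\end{lemma}

\begin{proof}
Assume that the orbit $(x_n)$ is not radial, and let $X\subset J$ be its set of accumulation points. Let $z\in X$ not be a parabolic periodic point, and let $U$ be a Ma\~n\'e disc for $z$ and $\varepsilon$, of radius less than $\varepsilon$. For every large $n$ with $x_n\in\frac12U$, the pull-back of $U$ along the orbit meets a critical point $c$. That is, $c$ is $\varepsilon$-close to $x_{n+j}$ and $f^j(c)\in U$ for some $j\ge1$. Letting $n\to\infty$ and $\varepsilon\to0$, we find a critical point $c\in X$ with $z\in\overline{\{f^j(c):j\ge1\}}$.

A critical point is not a parabolic periodic point, so we can repeat the argument with $c$ in place of $z$. After finitely many steps, some critical point of $J$ lies in the closure of its own strict forward orbit, which is excluded. So $X$ consists of parabolic periodic points. There are finitely many of them, and the orbit converges to one cycle.
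\end{proof}

\subsection{Towers of the lamination}

Let $f^p$ have a fixed point of multiplier $1$, and let $\Phi$ be a Fatou coordinate that maps one of its repelling petals onto a left half-plane, with $\Phi\circ f^p=\Phi+1$. The \emph{petal tower} is defined by $\theta_{-pk}(\zeta)=\Phi^{-1}(\zeta-k)$ for $k$ large depending on $\zeta$. It is regular. Up to $\Z\times G$, there is one petal tower for each cycle of repelling petals.

\begin{lemma}\label{lemm:structure}
Every $\ph\in\A$ can be written $\theta\circ P$, where $P$ is a non-constant polynomial and $\theta$ is a radial tower or a petal tower. If $J$ contains no critical point, $P$ has degree one.
\end{lemma}

\begin{proof}
We shall write $\ph=\theta\circ E$ with $E$ entire, and find $N$ such that for each $R$, some coordinate of $\ph$ is at most $N$-to-one on $D_R$. Then $E$ is at most $N$-to-one, so it is a polynomial of degree at most $N$. By Hurwitz's theorem, it is enough to check this bound for the regular towers $\psi$ close to $\ph$.

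Assume first that the backward orbit of $\ph$ accumulates at a point $z$ that is not a parabolic periodic point. Lemmas \ref{lemm:dichotomy} and \ref{lemm:factor} give $\theta$ and $E$. Let $U$ be a Ma\~n\'e disc at $z$, with degree bound $N$. Given $R$, some $\ph_{-n}$ maps $\overline{D_R}$ into $U$, and then so does $\psi_{-n}$. We have $\psi_{-n}=f^j\circ\psi_{-n-j}$, and for large $j$ the function $\psi_{-n-j}$ maps $D_R$ injectively into a component of $f^{-j}(U)$. This gives the bound.

Assume now that the backward orbit converges to a parabolic cycle $C$. Let $\ell$ be the local inverse of $f$ that preserves $C$, on a neighborhood $W$ of $C$. Take $W$ so small that each component of $f^{-1}(W)$ lies in $\ell(W)$ or in one of finitely many fixed Ma\~n\'e discs centered on $f^{-1}(C)\setminus C$. Let $N$ be a degree bound for these discs.

Given $R$, Lemma \ref{lemm:shrink} shows that for large $n$ we have $\ph_{-n-j}=\ell^j\circ\ph_{-n}$ on $D_{R+1}$, with values in $W$, for all $j\ge0$. The open set $\ph_{-n}(D_{R+1})$ avoids $C$, because the maps $\ell^j$ shrink it while $C$ is neutral. By the Leau--Fatou flower theorem, it lies in the open set $W^*$ of points whose $\ell$-orbit stays in $W$ and enters a repelling petal. By compactness and connectedness, $\ph_{-pk}(\overline{D_R})$ lies in a single petal for large $k$. The function $E=\Phi\circ\ph_{-pk}+k$ does not depend on $k$, and $\ph=\theta\circ E$ for the petal tower $\theta$.

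For $\psi$ close to $\ph$, we also have $\psi_{-n}(\overline{D_R})\subset W^*$. If $\psi_{-n-j}=\ell^j\circ\psi_{-n}$ on $D_R$ for all $j$, then $\psi_{-n}$ is injective on $D_R$ by regularity. Otherwise, at the first $j$ where this fails, $\psi_{-n-j}(D_R)$ lies in one of the Ma\~n\'e discs. As in the first case, $\psi_{-n-j}$ is at most $N$-to-one on $D_R$. Since $\ell^{j-1}\circ\psi_{-n}=f\circ\psi_{-n-j}$, the function $\psi_{-n}$ is at most $Nd$-to-one, where $d$ bounds the degree of $f$ on these discs.

If $J$ contains no critical point, small Ma\~n\'e discs and their pull-backs avoid the critical points, and all these bounds equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:C}]
By Urba\'nski's results, a conformal measure charges $\Jr$ and $\delta_f=\HD J$. Theorem \ref{theo:B} gives the first assertion.

Let $m$ be an ergodic horospherical measure on $\A$, and write towers as in Lemma \ref{lemm:structure}. The conditions $Z(\ph)\neq\varnothing$ (that is, $\deg P\ge2$) and ``$\ph$ is radial'' are $\Gamma$-invariant. If $m$ is radial, it is a multiple of $m_f$ by Theorem \ref{theo:A}. Otherwise, either $Z(\ph)$ is almost everywhere finite and non-empty, or $m$ is carried by the $\Z\times G$-orbits of the petal towers. By Lemma \ref{lemm:closed}, $m$ is carried by the closed $\Gamma$-orbit of some $\theta\circ P$. By Lemma \ref{lemm:notclosed}, $\theta$ is not radial, so it is a petal tower.
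\end{proof}

\section{Proofs of the corollaries}\label{sec:coro}

\begin{proof}[Proof of Corollary \ref{coro:UE}]
Without parabolic cycles, Theorem \ref{theo:C} and the ergodic decomposition show that all horospherical measures on $\A$ are multiples of $m_f$. If there is a parabolic cycle, Glutsyuk \cite{Glu} proved that each horosphere in the leaf of a petal tower is closed in $\M_f$ and does not accumulate on itself. Its area is then a horospherical measure, and it is not radial by Lemma \ref{lemm:notclosed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:parabolic}]
Exceptional maps have no parabolic cycle, so Theorem \ref{theo:C} applies. By Lemma \ref{lemm:structure}, the closed orbits that it involves lie in the $\Z\times G$-orbits of petal towers. Conversely, all the $\Gamma$-orbits there carry a horospherical measure, as in the previous proof.

The stabilizer of a petal tower $\theta$ in $\Z\times G$ is cyclic, and has a non-trivial element whose affine part is a translation. It is therefore contained in $\Gamma$, and the towers $\theta^\lambda$, $\lambda>0$, represent each of these $\Gamma$-orbits once. The parabolic fixed point of $z^2+\frac14$ has a single repelling petal.
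\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:TCE}]
Przytycki and Rivera-Letelier \cite{PRL} proved that a topological Collet--Eckmann map has a conformal measure of minimal exponent that is carried by $\Jr$, and that this exponent is $\HD J$. Theorems \ref{theo:A} and \ref{theo:B} give the result.
\end{proof}

\end{document}
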